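\documentclass[a4paper,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\qnumb}[2]{[{#1}]_{#2}}
\newcommand{\PS}{\mathcal{Q}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Sp}{Sp}

\title{Fisher's inequality in finite classical polar spaces by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
    Kiermaier, Schmidt and Wassermann proved an analog of Fisher's inequality
    for designs in finite classical polar spaces, using the spectrum of the
    collinearity graph.  Combining it with intersection numbers, they classified
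    the Steiner systems of generators of strength $t \geq 2$ in hyperbolic
    polar spaces.

    In this article, both theorems are proved in full by counting alone.
    The standard formula for the number of blocks already implies the inequality,
    except for one family of Steiner systems.  That family is excluded by looking
    at a single block and a single point outside of it.  The argument also gives
    the case of equality and the parameters of the symmetric designs.

    \par\vskip\baselineskip\noindent
    \textbf{Keywords.} Polar spaces, designs, Fisher's inequality, Steiner systems, regular systems.
\end{abstract}

\section{Introduction}

In a nontrivial block design of strength $t \geq 2$, the points never outnumber the blocks.
This is \emph{Fisher's inequality}.
Its best known proof, due to Bose~\cite{Bose}, computes the rank of the incidence matrix.
A version for subspace designs was given by Cameron~\cite{Cameron}.

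Kiermaier, Schmidt and Wassermann~\cite{KSW} developed the theory of $t$-$(r,k,\lambda)_Q$ designs, whose blocks are $k$-dimensional subspaces of a polar space of rank $r$.
Here Fisher's inequality takes two forms.
For $k < r$, the lower bound is the number of points.
For $k = r$, it is $1 + m_1$, where $m_1$ is an eigenvalue multiplicity of the collinearity graph.
The proof in \cite[Sec.~6]{KSW} follows Bose and derives the rank of the incidence matrix from the spectrum of that graph.
As noted there, the case $k < r$ is also accessible by counting, and the case $k = r$ is an instance of Delsarte's bound for designs in association schemes \cite[Thm.~5.19]{Delsarte}.

The inequality is applied in~\cite{KSW} to show that in a hyperbolic polar space, every Steiner system of generators with $t \geq 2$ is complete or a Latin-Greek halving.
This step additionally needs derived designs and the K\"ohler equations for intersection numbers.
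The non-existence part of the classification had been obtained before by Cossidente, Marino, Pavese and Smaldore~\cite{CMPS} for $(t,r)\in\{(2,4),(3,5)\}$ from the Hoffman bound, and by Schmidt and Wei\ss~\cite{SW} in general from the linear programming method.
Recently, Xu, Feng and Yu~\cite{XFY} excluded further Steiner systems in Hermitian and elliptic spaces, again by means of association schemes.

In this article, we prove Fisher's inequality and the classification without matrices, eigenvalues or intersection numbers.
Section~\ref{sec:prelim} recalls three textbook facts on polar spaces and the usual double count for designs.
Section~\ref{sec:steiner} contains the one geometric argument (Lemma~\ref{lem:key}), followed by the classification (Theorem~\ref{thm:steiner}).
The idea is borrowed from linear spaces, where de Bruijn and Erd\H{o}s~\cite{dBE} used that a point outside a line $L$ lies on at least as many lines as $L$ has points.
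We are not aware of an earlier application of it to the present problem.
In Section~\ref{sec:fisher}, we deduce Fisher's inequality (Theorem~\ref{thm:fisher}) and recover the parameters of the symmetric designs (Corollary~\ref{cor:symmetric}).
Section~\ref{sec:outlook} indicates the limits of the method.

\section{Preliminaries}\label{sec:prelim}

We use the notation of~\cite{KSW}.
Dimensions are vector space dimensions, so \emph{points} and \emph{lines} have dimension $1$ and $2$.
We write $\qnumb{n}{q} = (q^n-1)/(q-1)$ for the number of points of an $n$-dimensional vector space over $\F_q$.

Let $\PS$ be a finite classical polar space over $\F_q$ of rank $r$ and type $Q$.
Its \emph{subspaces} are the totally isotropic or totally singular subspaces of the defining form, and those of dimension $r$ are the \emph{generators}.
Each type comes with a parameter $\epsilon$:
\[
    \begin{array}{c|cccccc}
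        Q        & \Omega^+(q) & U^+(q) & \Sp(q) & \Omega(q) & U^-(q) & \Omega^-(q) \\ \hline
        \epsilon & -1          & -1/2   & 0      & 0         & 1/2    & 1
    \end{array}
\]
For the Hermitian types $U^\pm(q)$, the order $q$ is a square, and in particular $q \geq 4$.
The following facts are standard, see \cite[Sec.~9.4]{BCN} or \cite[Ch.~2]{BVM}.
\begin{enumerate}[(P1)]
    \item The number of points of $\PS$ is $\qnumb{r}{Q} = \qnumb{r}{q}\,(q^{r+\epsilon}+1)$.
    \item For a subspace $S$ of $\PS$ of dimension $s < r$, the quotient $S^\perp/S$ is a polar space of type $Q$ and rank $r-s$.
          Thus $S$ lies in $\qnumb{r-s}{Q}$ subspaces of $\PS$ of dimension $s+1$.
    \item If $G$ is a generator and $P$ is a point of $\PS$ outside $G$, then $P^\perp\cap G$ has dimension $r-1$, and $P + (P^\perp\cap G)$ is a generator.
\end{enumerate}

\begin{definition}
    Let $0 \leq t \leq k \leq r$ and $\lambda \geq 1$ be integers.
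    A \emph{$t$-$(r,k,\lambda)_Q$ design} is a set $D$ of $k$-subspaces of $\PS$, the \emph{blocks}, which covers each $t$-subspace of $\PS$ exactly $\lambda$ times.
    For $\lambda = 1$ we speak of a \emph{Steiner system}.
\end{definition}

The condition $\lambda \geq 1$ only excludes the empty design.
The set of all $k$-subspaces of $\PS$ is the \emph{complete} design.
In the hyperbolic type $\Omega^+(q)$, the generators fall into two classes, with $G$ and $G'$ in the same class precisely if $r - \dim(G\cap G')$ is even.
Each class is an $(r-1)$-$(r,r,1)_{\Omega^+(q)}$ design, called a \emph{Latin-Greek halving}.

The next lemma is the familiar double count, compare \cite[Sec.~3]{KSW}.

\begin{lemma}\label{lem:count}
    Let $D$ be a $t$-$(r,k,\lambda)_Q$ design.
    For $0 \leq s \leq t$, all $s$-subspaces of $\PS$ lie in the same number $\lambda_s \geq 1$ of blocks.
    We have $\lambda_t = \lambda$, $\lambda_0 = \#D$ and, for $s < t$,
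    \[
        \lambda_s = \frac{\qnumb{r-s}{Q}}{\qnumb{k-s}{q}}\,\lambda_{s+1}\text{.}
    \]
    For $k = r$, this reads $\lambda_s = (q^{r-s+\epsilon}+1)\,\lambda_{s+1}$.
\end{lemma}

\begin{proof}
    Use downward induction on $s$.
    Given an $s$-subspace $S$, consider the pairs $(T,B)$ with $S \subseteq T \subseteq B\in D$ and $\dim(T) = s+1$.
    By (P2) there are $\qnumb{r-s}{Q}\,\lambda_{s+1}$ of them, and each block through $S$ occurs in $\qnumb{k-s}{q}$ pairs.
\end{proof}

\section{Steiner systems in hyperbolic polar spaces}\label{sec:steiner}

\begin{lemma}\label{lem:key}
    If a $t$-$(r,r,1)_{\Omega^+(q)}$ Steiner system with $t \geq 2$ exists, then $r \leq t+1$.
\end{lemma}

\begin{proof}
    Take a block $B$ and a point $P$ of $\PS$ outside $B$.
    Let $H = P^\perp \cap B$, which has dimension $r-1$, and fix a $(t-2)$-subspace $U$ of $H$.
    (For $t = 2$, $U$ is the zero space.)
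    There are $\qnumb{r-t+1}{q}$ subspaces $X$ of dimension $t-1$ with $U \subseteq X \subseteq H$.

    For each such $X$, let $B_X$ be the block through the $t$-subspace $P + X$ of $\PS$.
    It differs from $B$ because it contains $P$.
    Distinct blocks share no $t$-subspace, so $B_X \cap B = X$.
    Hence the blocks $B_X$ are pairwise distinct.
    All of them contain the $(t-1)$-subspace $P + U$, so Lemma~\ref{lem:count} gives
    \[
        1 + q + \ldots + q^{r-t} \;\leq\; \lambda_{t-1} \;=\; 1 + q^{r-t}\text{.}
    \]
    This forces $r - t \leq 1$.
\end{proof}

Lemma~\ref{lem:key} is all that is needed for the inequality in Section~\ref{sec:fisher}.
The classification now follows from the usual argument for the connectedness of the dual polar graph.

\begin{theorem}[{Kiermaier, Schmidt, Wassermann \cite[Sec.~6]{KSW}}]\label{thm:steiner}
    Every $t$-$(r,r,1)_{\Omega^+(q)}$ Steiner system $D$ with $t \geq 2$ is the complete design or a Latin-Greek halving.
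\end{theorem}

\begin{proof}
    For $t = r$, the design is complete.
    Otherwise $t = r-1$ by Lemma~\ref{lem:key}.
    Then each $(r-1)$-subspace lies in $\qnumb{1}{Q} = 2$ generators, exactly one of which is a block.

    Fix a block $B$.
    We show by induction on $d(G) = r - \dim(G\cap B)$ that a generator $G$ is a block if and only if $d(G)$ is even.
    This is clear for $G = B$.
    For $G \neq B$, pick a point $P$ of $B$ outside $G$ and put $G' = P + (P^\perp\cap G)$.
    By (P3), $G$ and $G'$ are the two generators through $P^\perp\cap G$, so exactly one of them is a block.
    Since $P \subseteq B \subseteq P^\perp$, we have $G'\cap B = P + (G\cap B)$.
    Thus $d(G') = d(G) - 1$, which completes the induction.
\end{proof}

\section{Fisher's inequality and symmetric designs}\label{sec:fisher}

The bound for $k = r$ involves the number
\[
    m_1 = q^{\epsilon+1}\cdot\frac{q^{r+\epsilon-1}+1}{q^\epsilon+1}\cdot\qnumb{r}{q}\text{.}
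\]
It is the multiplicity of the eigenvalue $q^{r-1}-1$ of the collinearity graph \cite[Thm.~2.2.12]{BVM}, but only the displayed formula will be used.

\begin{theorem}[Fisher's inequality]\label{thm:fisher}
    Let $D$ be a $t$-$(r,k,\lambda)_Q$ design with $t \geq 2$.
    \begin{enumerate}[(a)]
        \item\label{fisher:small} If $k < r$, then $\#D > \qnumb{r}{Q}$.
        \item\label{fisher:gen} If $k = r$, then $\#D \geq 1 + m_1$.
              Equality holds if and only if $r = 3$, $Q = \Omega^+(q)$ and $D$ is a Latin-Greek halving.
    \end{enumerate}
\end{theorem}

\begin{proof}
    For Part~\ref{fisher:small}, Lemma~\ref{lem:count} gives
    \[
        \frac{\#D}{\qnumb{r}{Q}}
        = \lambda_2\cdot\frac{\qnumb{r-1}{q}}{\qnumb{k}{q}}\cdot\frac{q^{r+\epsilon-1}+1}{\qnumb{k-1}{q}}
        > 1\text{,}
    \]
    since $r-1 \geq k$ and $q^{r+\epsilon-1} \geq q^{k-1} > \qnumb{k-1}{q}$.

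    For Part~\ref{fisher:gen}, Lemma~\ref{lem:count} gives $\lambda_1 = (q^{r+\epsilon-1}+1)\,\lambda_2$ and $\#D - \lambda_1 = q^{r+\epsilon}\lambda_1$.
    Therefore
    \[
        \frac{m_1}{\#D - \lambda_1} = \frac{q - q^{1-r}}{\lambda_2\,(q-1)(q^\epsilon+1)}\text{.}
    \]
    The denominator on the right is at least $q$ if $\lambda_2 \geq 2$, because $2(q-1) \geq q$.
    It is also at least $q$ if $\epsilon \neq -1$, because then $(q-1)q^\epsilon \geq 1$ (recall that $q \geq 4$ for $\epsilon = -1/2$).
    In both cases, $\#D > \lambda_1 + m_1 \geq 1 + m_1$.

    In the remaining case, $D$ is a $2$-$(r,r,1)_{\Omega^+(q)}$ Steiner system, so $r \leq 3$ by Lemma~\ref{lem:key}.
    For $r = 2$ we have $\#D = 2(q+1)$ and $m_1 = 2q$.
    For $r = 3$ we have $\#D = (q+1)(q^2+1)$ and $m_1 = q^3+q^2+q$.
    So the bound holds, with equality exactly for the $2$-$(3,3,1)_{\Omega^+(q)}$ designs.
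    By Theorem~\ref{thm:steiner}, these are the Latin-Greek halvings.
\end{proof}

\begin{remark}
    Theorem~\ref{thm:fisher} contains the inequality of~\cite{KSW} for all types and all parameters.
    The statement there does not address equality.
    However, equality in Delsarte's bound has been studied by Chihara~\cite{Chihara} through the zeros of orthogonal polynomials, and we claim no priority for this addition.
    The spectral proof in~\cite{KSW} also yields the rank of the incidence matrix, which our proof neither uses nor determines.
\end{remark}

A design with $\#D = \qnumb{r}{Q}$ is called \emph{symmetric}.
In~\cite{KSW}, the possible parameters are extracted from a case analysis of all admissible parameters with $\#D \leq \qnumb{r}{Q}$.
They can also be read off from one congruence.

\begin{corollary}[{\cite[Sec.~6]{KSW}}]\label{cor:symmetric}
    The parameters of the symmetric designs of strength $t \geq 2$ are
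    \[
        2\text{-}(2,2,1)_{\Sp(q)}\text{,}\quad
        2\text{-}(2,2,1)_{\Omega(q)}\text{,}\quad
        2\text{-}(4,4,q+1)_{\Omega^+(q)}\quad\text{and}\quad
        3\text{-}(4,4,1)_{\Omega^+(q)}\text{.}
    \]
\end{corollary}

\begin{proof}
    By Theorem~\ref{thm:fisher}\ref{fisher:small}, we have $k = r$.
    By Lemma~\ref{lem:count}, symmetry then means $\lambda_1 = \qnumb{r}{q}$, that is,
    \begin{equation}\label{eq:sym}
        \lambda_2\, q^{r+\epsilon-1} + \lambda_2 = (q+1)\,q^{r-2} + \qnumb{r-2}{q}\text{.}
    \end{equation}
    For $r = 2$, the blocks are lines, so $\lambda_2 = 1$, and \eqref{eq:sym} says $\epsilon = 0$.

    Let $r \geq 3$.
    As $q^{r-2}$ divides $q^{r+\epsilon-1}$ and exceeds $\qnumb{r-2}{q}$, we get $\lambda_2 = \qnumb{r-2}{q} + jq^{r-2}$ with an integer $j \geq 0$.
    If $j \geq 1$, then $\lambda_2 \geq q+1$ and $\lambda_2 > \qnumb{r-2}{q}$, so the left side of~\eqref{eq:sym} is too large.
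    Hence $j = 0$, and \eqref{eq:sym} becomes $\qnumb{r-2}{q}\,q^{\epsilon+1} = q+1$.
    Since $q+1$ is coprime to $q$, it follows that $\epsilon = -1$, $r = 4$ and $\lambda_2 = q+1$.
    Now Lemma~\ref{lem:count} gives $\lambda_3 = 1$ if $t \geq 3$, and it rules out $t = 4$, which would require $\lambda_3 = 2\lambda_4$.

    The listed parameters satisfy~\eqref{eq:sym} and are realized by complete designs and Latin-Greek halvings.
\end{proof}

\section{Open questions and future work}\label{sec:outlook}

In an arbitrary polar space, the proof of Lemma~\ref{lem:key} gives $\qnumb{r-t+1}{q} \leq q^{r-t+1+\epsilon}+1$.
This is a restriction only for $\epsilon = -1$.
It would be interesting to find counting proofs of the non-existence results in~\cite{SW,XFY} for the other types.

Unless $k = r$ and $\epsilon = -1$, the estimates in the proof of Theorem~\ref{thm:fisher} are valid already for $\lambda_2 = 1$.
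So in these cases, the bounds hold for every set of $k$-subspaces covering each line of $\PS$ at least once.
We do not know whether such a cover by generators of a hyperbolic polar space must have at least $1 + m_1$ elements, too.

\end{document}
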